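\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Path Connectivity of CAT(0) Boundaries]
{Path Connectivity of CAT(0) Boundaries for Right-Angled Coxeter and Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The boundary of a 1-ended word hyperbolic group is path connected. A 1-ended CAT(0) group can have many boundaries, and these need not be path connected. We show that path connectivity of the boundary is not even an invariant of the group. There is a right-angled Artin group that acts geometrically on a CAT(0) 2-complex with path connected boundary, and also on arbitrarily small deformations of this complex whose boundaries have uncountably many path components. It follows that the singular homology and homotopy groups of a CAT(0) boundary are not group invariants. The proof rests on a classification of the 2-dimensional right-angled Artin groups with path connected standard boundary. The same classification holds for all CAT(0) boundaries of the associated right-angled Coxeter groups. It disproves the conjecture that a right-angled Artin group with path connected standard boundary is a direct product.
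\end{abstract}

\maketitle

\section{Introduction}

Suppose a 1-ended group $G$ acts geometrically on a CAT(0) space $X$. When $G$ is word hyperbolic, the boundary $\partial X$ is determined by $G$ and is locally connected, hence path connected (see \cite{Swarup}). C. Croke and B. Kleiner \cite{CK} showed that in general $G$ does not determine $\partial X$ up to homeomorphism. The shape of $\partial X$, and with it the \v Cech cohomology, is determined by $G$ (see \cite{Bestvina}). As W. Camp and M. Mihalik point out in the introduction to \cite{CM}, it has been unclear whether homotopy and homology can distinguish two boundaries of one group. The first case of the problem is whether a group can have one boundary that is path connected and another that is not.

Boundaries are known to be path connected for direct products of infinite groups, for the right-angled Coxeter groups shown to have locally connected boundary in \cite{MRT} and \cite{CM}, and for 1-ended groups with isolated flats \cite{BZ}. In these results the choice of $X$ plays no role. On the other hand, the standard boundary of the Croke--Kleiner group is not path connected \cite{CMT}. That group is a right-angled Artin group, and the result was extended to other such groups by Camp \cite{Camp} and by M. Ben-Zvi and R. Kropholler \cite{BK}. It has been conjectured (see \cite{BK}) that the standard boundary of the right-angled Artin group $A_\Gamma$ is path connected only when the graph $\Gamma$ is a join.

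Our goal is to answer the invariance question and to find the correct form of this conjecture in dimension two. Let $\Gamma$ be a connected graph without triangles. We call a vertex $c$ a ``pinch vertex" if some component of the complement of the star of $c$ fails to be adjacent to some neighbor of $c$. Our main theorem (theorem \ref{main}) concerns the right-angled Coxeter groups $W$ obtained by replacing each vertex of $\Gamma$ by two or more generators. It says that for any CAT(0) space $X$ on which $W$ acts geometrically, $\partial X$ is path connected iff no edge path of odd length in $\Gamma$ begins and ends at pinch vertices. The standard complex of $A_\Gamma$ is one of these spaces, so this classifies the 2-dimensional right-angled Artin groups with path connected standard boundary (corollary \ref{artin}). The conjecture already fails for the pentagon.

The principal consequence (theorem \ref{noninv}) is that {\it there is a right-angled Artin group with one CAT(0) boundary that is path connected and another that has uncountably many path components.} Taking products with $\mathbb Z^n$ gives a group with one boundary that is $n$-connected and another with uncountable $n$th singular homology (corollary \ref{homology}).

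Several ideas are borrowed. Our only link between $X$ and the combinatorics of $W$ is the tracking theorem of Mihalik and S. Tschantz \cite{MT}, and we follow that paper in using Dilworth's theorem to split a geodesic into chains. The method of forcing a path through a sequence of separating sets that does not converge comes from \cite{CMT} and \cite{Camp}; Camp's criterion involves separators like those at two adjacent pinch vertices. Changing the angle of a torus is the deformation of \cite{CK}. The new ingredients are a construction of paths to arbitrary boundary points along ``staircases", and the observation that a change of angle on a cycle of $\Gamma$ can make a convergent sequence of separating sets oscillate.

\section{Coxeter and CAT(0) Preliminaries}

Our general references are \cite{Davis} and \cite{BH}. Throughout, $\Gamma$ is a finite connected simplicial graph with at least two vertices and no triangles. For a vertex $v$, let $\lk(v)$ be its set of neighbors and $\st(v)=\lk(v)\cup\{v\}$. No two vertices of $\lk(v)$ are adjacent. If $K$ is a component of $\Gamma-\st(c)$, let $N(K)$ be the set of vertices of $\lk(c)$ that have a neighbor in $K$. This set is non-empty. We call $c$ a {\it pinch vertex} if $N(K)\ne\lk(c)$ for some such $K$.

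For each vertex $v$ choose a finite set $S_v$ with at least two elements, and let $S$ be the disjoint union of these sets. Let
$$W=\langle S: s^2=1 \hbox{ for } s\in S,\ st=ts\hbox{ for } s\in S_v,\ t\in S_w,\ w\in\lk(v)\rangle.$$
We call $(W,S)$ a {\it Coxeter system over} $\Gamma$. The right-angled Artin group $A_\Gamma$ is generated by the vertices of $\Gamma$, with the relations that adjacent vertices commute. Its Salvetti complex has one vertex, a loop for each vertex of $\Gamma$, and a square torus for each edge. The universal cover $X_\Gamma$ is CAT(0), and $\partial X_\Gamma$ is the {\it standard boundary} of $A_\Gamma$. When every $S_v$ has two elements, $W$ is commensurable with $A_\Gamma$ and its Davis complex is isometric to $X_\Gamma$ (see \cite{DJ}).

Let $G$ be $W$ or $A_\Gamma$, and let $\Lambda$ be its standard Cayley graph. The letters in $S_v$ (respectively $v^{\pm1}$) have {\it type} $v$. For a set $B$ of vertices, $G_B$ is the subgroup generated by the letters with type in $B$. A word is {\it reduced} if it labels a geodesic of $\Lambda$. An {\it interchange} switches two consecutive letters whose types are adjacent. A letter of a reduced word is {\it initial} ({\it terminal}) if interchanges can move it to the beginning (end) of the word. We use two standard facts (see \cite{Green}). Any two reduced words for an element differ by interchanges. If $u$ and $w$ are reduced, then $uw$ is reduced unless a terminal letter of $u$ is inverse to an initial letter of $w$.

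Suppose $\omega$ is a finite or infinite reduced word. By its letters we mean occurrences of letters. We give them the partial order generated by setting $s<t$ whenever $s$ precedes $t$ and their types are equal or non-adjacent. (This is the heap of $\omega$, see \cite{Viennot}.) Incomparable letters have adjacent types. If $s<t$ and no letter lies strictly between them, then their types are not adjacent. An {\it ideal} of $\omega$ is a finite set of letters that is closed downward. Any listing of an ideal compatible with $<$ is a reduced word, and all such listings represent the same element of $G$, which we identify with the ideal. The geodesics of $\Lambda$ from $1$ to this element are exactly these listings. In particular their vertices are ideals.

Now suppose $G$ acts geometrically on a proper CAT(0) space $X$, and let $\bar X=X\cup\partial X$. Fix $x_0\in X$. When speaking of limits or of distances in $X$, we identify $g\in G$ with $gx_0$. For $Z\subset G$, let $L(Z)\subset\partial X$ be the limit set of $Z$. Sets $Z_k$ {\it converge} to $\eta\in\partial X$ if each neighborhood of $\eta$ in $\bar X$ contains $Z_k$ for all large $k$. In that case the sets $L(Z_k)$ also converge to $\eta$. The following is immediate from the definition of the cone topology and convexity of the metric.

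\medskip

\noindent $(\ast)$ If $d(x_0,y_k)\to\infty$ and the distances from $y_k$ to the geodesics $[x_0,z_k]$ are bounded, then $y_k\to\eta$ iff $z_k\to\eta$.

\medskip

The next result is proved for all Coxeter groups in \cite{MT} (see lemma 4.1 and the proof of corollary 6.3 there). The right-angled case goes back to \cite{MRT}.

\begin{theorem}\label{track} {\bf (Tracking theorem)}
Suppose $W$ acts geometrically on the CAT(0) space $X$. There is a constant $\kappa$ such that for every $g\in W$, some geodesic of $\Lambda$ from $1$ to $g$ has all of its vertices within $\kappa$ of $[x_0,gx_0]$.
\end{theorem}

Since $\Lambda$ is locally finite, it follows that each point of $\partial X$ is the limit of the initial segments of an infinite reduced word. We often use the theorem in the following form.

\begin{lemma}\label{shadow}
Suppose $W$ acts geometrically on $X$, $\gamma$ is a geodesic ray of $\Lambda$ at $1$ converging to $\eta$, and $Z_1,Z_2,\ldots$ are subsets of $W$. Assume that for each $m$ and all large $k$, every geodesic of $\Lambda$ from $1$ to an element of $Z_k$ passes through a vertex $\gamma(j)$ with $j\geq m$. Then the sets $Z_k$ converge to $\eta$.
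\end{lemma}

\begin{proof}
Choose any $z_k\in Z_k$. By theorem \ref{track}, there are $j_k\to\infty$ such that $\gamma(j_k)$ is within $\kappa$ of $[x_0,z_kx_0]$. By $(\ast)$, $z_k\to\eta$.
\end{proof}

In $W$, let $x_v$ be a fixed product of two distinct elements of $S_v$. In $A_\Gamma$, let $x_v=v$. Write $v^{\infty}\in\partial X$ for the limit of $x_v^n$ as $n\to\infty$. This point is fixed by $G_{\lk(v)}$, since that group commutes with $x_v$. If $v$ and $w$ are adjacent, then by the Flat Torus theorem $C_{vw}=L(\langle x_v,x_w\rangle)$ is a circle containing the distinct points $v^\infty$ and $w^\infty$. The union $C$ of these circles is path connected, because $\Gamma$ is connected. For each letter $s$ the sets $C$ and $sC$ intersect. Hence all translates of $C$ lie in one path component $\mathcal C$ of $\partial X$, and $\mathcal C$ is $G$-invariant.

\section{Staircase computations}

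In this section $(W,S)$ is a Coxeter system over $\Gamma$, and $W$ acts geometrically on the CAT(0) space $X$. Given an infinite reduced word, we do not try to reach its limit directly from $\mathcal C$. We reach the limit of an extreme rearrangement of the word, and then apply the following lemma.

\begin{lemma}\label{interpolate}
Suppose $\gamma$ and $\gamma'$ are geodesic rays of $\Lambda$ at $1$ whose vertices are all ideals of one reduced word. If $\gamma(m_k)\to\eta$ and $\gamma'(m_k)\to\eta'$ for some sequence $m_k\to\infty$, then $\eta$ and $\eta'$ are joined by a path in $\partial X$.
\end{lemma}

\begin{proof}
For $0\leq i\leq m$, let $h_m(i)$ be the ideal $\gamma(m-i)\cup\gamma'(i)$. It has at least $m/2$ letters, and $h_m(i)$ is within $2$ of $h_m(i+1)$ in $\Lambda$. The orbit map is a quasi-isometry, so there is a constant $M$ such that for all large $m$,
$$d(x_0,h_m(i))\geq m/M \quad\hbox{ and }\quad d(h_m(i),h_m(j))\leq M|i-j|.$$
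For $t\in[0,1]$, let $\rho_{m,t}$ be the unit speed geodesic of $X$ from $x_0$ to $h_m(\lfloor tm\rfloor)$. For $R\leq m/M$, the CAT(0) inequality gives
$$d(\rho_{m,t}(R),\rho_{m,t'}(R))\leq M^2R\,(|t-t'|+1/m).$$
Put $m=m_k$ and take limits along a non-principal ultrafilter. We obtain rays $\rho_t$ with $d(\rho_t(R),\rho_{t'}(R))\leq M^2R|t-t'|$ for all $R$. Their end points form a path from $\eta$ to $\eta'$.
\end{proof}

The {\it incomparability graph} of a reduced word has a vertex for each letter and an edge for each incomparable pair. Call an infinite reduced word {\it linked} if this graph is connected. Call it {\it spread} if for every vertex $v$ of $\Gamma$, infinitely many of its letters have type outside $\st(v)$.

For the rest of this section, $\omega$ is linked and spread, and its letters are partitioned into two chains $P=\{p_1<p_2<\cdots\}$ and $Q$. List the letters of $P$ in order. Immediately before $p_i$ insert, in order, those letters of $Q$ that are below $p_i$ and have not yet been listed. We call the resulting word the {\it $P$-staircase}. Its initial segments are ideals of $\omega$, so it labels a geodesic of $\Lambda$ at $1$.

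\begin{lemma}\label{form}
The $P$-staircase is an infinite word $u_0\sigma_1u_1\sigma_2u_2\cdots$, where the $u_n$ are (possibly empty) words in the letters of $Q$, and for all $n\geq1$:

i) $\sigma_n$ is a non-empty word in letters of $P$ of a single type $v_n$, and $v_{n+1}\notin\st(v_n)$,

ii) the letters of $u_n$ have types in $\lk(v_n)$, and

iii) the last letter of $\sigma_n$ is above all other letters of $u_0\sigma_1\cdots u_{n-1}\sigma_n$.
\end{lemma}

\begin{proof}
Since $\omega$ is linked, $P$ is non-empty and each letter of $Q$ is incomparable with some letter of $P$. Divide $P$ into maximal runs $\sigma_1,\sigma_2,\ldots$ of consecutive letters of equal type. Suppose there is a last run (finite or infinite), with type $v$ and first letter $p$. Only finitely many $q\in Q$ are below $p$. Any other $q$ is either incomparable with $p$, or above $p$ and hence incomparable with a later letter of $P$. So all but finitely many letters of $\omega$ have type in $\st(v)$. This is impossible, as $\omega$ is spread. Hence there are infinitely many runs.

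Next we show that some letter is incomparable with both $p_i$ and $p_{i+1}$. Otherwise each $q\in Q$ satisfies $q<p_{i+1}$ or $q>p_i$. Then the neighbors of $q$ in the incomparability graph lie either all in $\{p_1,\ldots,p_i\}$ or all in $\{p_{i+1},\ldots\}$. So no path in this graph joins $p_i$ to $p_{i+1}$, a contradiction. In particular the distinct vertices $v_n$ and $v_{n+1}$ have a common neighbor, so they are not adjacent.

A letter $q$ inserted between $p_i$ and $p_{i+1}$ is not below $p_i$. It is not above $p_i$, since it would then be comparable with all of $P$. So its type is adjacent to that of $p_i$. No letter lies strictly between the last such $q$ and $p_{i+1}$, so the type of that $q$ is not adjacent to the type of $p_{i+1}$. Hence no letters are inserted inside a run. This proves i) and ii), and iii) holds by construction.
\end{proof}

\begin{lemma}\label{converge}
The $P$-staircase converges to a point of $\partial X$.
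\end{lemma}

\begin{proof}
Let $z_m$ be the vertex of the staircase with $m$ letters. An ideal with $m$ letters is determined by the number of its letters that are in $P$. This number is largest for $z_m$. Indeed, if $p$ is the first letter of $P$ not in $z_m$, then every letter of $z_m$ is below $p$, so an ideal containing $p$ has more than $m$ letters.

Suppose the $z_m$ have distinct limit points $\eta$ and $\eta'$. Let $\gamma_m$ be a geodesic from $1$ to $z_m$ given by theorem \ref{track}. Choose subsequences along which $z_m$ converges to $\eta$ (respectively $\eta'$) and $\gamma_m$ converges to a ray $\gamma$ (respectively $\gamma'$). The vertices of $\gamma$ and $\gamma'$ are ideals, and they lie within $\kappa$ of the rays of $X$ from $x_0$ to $\eta$ and $\eta'$ respectively. So $\gamma(j)\ne\gamma'(j)$ for large $j$. The difference between the numbers of $P$-letters in $\gamma(j)$ and $\gamma'(j)$ changes by at most $1$ at each step, and so it eventually has constant sign. Say $\gamma(j)$ has more $P$-letters than $\gamma'(j)$ for all large $j$.

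Given a large $j$, choose $m(j)>j$ in the second subsequence such that $\gamma_{m(j)}(j)=\gamma'(j)$. At step $j$ the path $\gamma_{m(j)}$ has fewer $P$-letters than $\gamma$. At step $m(j)$ it is on the staircase, and so has at least as many. Hence $\gamma_{m(j)}$ and $\gamma$ have a common vertex $y_j$ with more than $j$ letters. As $y_j$ is on $\gamma$, we have $y_j\to\eta$. As $y_j$ is within $\kappa$ of $[x_0,z_{m(j)}x_0]$, $(\ast)$ gives $y_j\to\eta'$. This is a contradiction.
\end{proof}

\begin{proposition}\label{reach}
Suppose distinct vertices of $\Gamma$ have distinct links, and no letter of $P$ has a pinch vertex as its type. Then the limit $\eta$ of the $P$-staircase belongs to $\mathcal C$.
\end{proposition}

\begin{proof}
In the notation of lemma \ref{form}, let $g_n=u_0\sigma_1\cdots\sigma_{n-1}u_{n-1}$.

\begin{claim}\label{through}
Suppose $u$ is an initial segment of $u_n$, where $n\geq 1$, and $z$ is a reduced word none of whose initial letters has type in $\st(v_n)$. Then every geodesic of $\Lambda$ from $1$ to $g_n\sigma_nuz$ passes through a vertex of the staircase with at least $n$ letters.
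\end{claim}

\begin{proof}
By ii) and iii) of lemma \ref{form}, the terminal letters of $g_n\sigma_nu$ have types in $\st(v_n)$. So $g_n\sigma_nuz$ is reduced. In this word the last letter $p$ of $\sigma_n$ is below the initial letters of $z$, and hence below all letters of $z$. A geodesic that has just read $p$ has therefore read all of $g_n\sigma_n$ and none of $z$. Since $u$ is a chain, the geodesic is then at $g_n\sigma_nu'$ for some initial segment $u'$ of $u$.
\end{proof}

Fix $n\geq2$. Let $K$ be the component of $\Gamma-\st(v_n)$ containing $v_{n+1}$. Since $v_n$ is not a pinch vertex, $N(K)=\lk(v_n)$. There is a vertex
$$b\in\lk(v_n)-\st(v_{n-1}).$$
Otherwise $\lk(v_n)\subset\lk(v_{n-1})$, and $\{v_n\}$ is a component of $\Gamma-\st(v_{n-1})$. As $v_{n-1}$ is not a pinch vertex, the two links would then be equal, contrary to hypothesis. Choose $a\in K$ adjacent to $b$, and let
$$Z_n=g_n\langle x_{v_n},x_b\rangle\ \cup\ g_n\sigma_n\langle x_b,x_a\rangle\ \cup\ \bigcup_u g_n\sigma_nuW_K,$$
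where $u$ runs over the initial segments of $u_n$.

Claim \ref{through} applies to the elements of $g_n\sigma_nuW_K$. The other elements of $Z_n$ have the form $g_{n-1}\sigma_{n-1}u_{n-1}z$, where the initial letters of $z$ have type $v_n$ or $b$. So the claim applies to them with $n-1$ in place of $n$. By lemma \ref{shadow}, the sets $L(Z_n)$ converge to $\eta$.

We now build a path in $L(Z_n)$ from $g_nv_n^\infty$ to $g_{n+1}v_{n+1}^\infty$. Travel in the circle $g_nC_{v_nb}$ to the point $g_nb^\infty=g_n\sigma_nb^\infty$, and then in $g_n\sigma_nC_{ba}$ to $g_n\sigma_na^\infty$. Suppose we have reached $yw^\infty$, where $y=g_n\sigma_nu$ and $w\in K$. Using the translates by $y$ of the circles for the edges of $K$, we can replace $w$ by any other vertex of $K$. If $s$ is the letter of $u_n$ following $u$, then its type is in $\lk(v_n)=N(K)$. Take $w\in K$ adjacent to this type. Then $yw^\infty=ysw^\infty$, and so $u$ may be replaced by $us$. After doing this for every letter of $u_n$, take $w=v_{n+1}$.

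These paths converge to $\eta$, so their concatenation extends to a path from $g_2v_2^\infty\in\mathcal C$ to $\eta$.
\end{proof}

\section{Separating the Boundary}

In this section $G$ is either $W$ or $A_\Gamma$, and $G$ acts geometrically on the CAT(0) space $X$. The Tracking theorem is not used.

Suppose $K$ is a component of $\Gamma-\st(c)$ and $B=N(K)$. Let $U(K)$ be the set of $g\in G-G_B$ such that, in a reduced word for $g$, the first letter with type outside $B$ has type in $K$. Every neighbor of a vertex of $K$ is in $K\cup B$, so this condition is unaffected by interchanges. The set $U(K)$ is infinite.

\begin{lemma}\label{gate}
With this notation, let $U=U(K)$. Then

i) $L(U)\cap L(G-U)\subset L(G_B)$,

ii) if $w$ is a reduced word whose terminal letters have types in $\st(c)-B$, and $z$ is a reduced word for an element of $U$, then $wz$ is reduced, and

iii) $yU\cap U=\emptyset$ for all non-trivial $y\in G_{\{c\}}$.
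\end{lemma}

\begin{proof}
If $g\notin G_B$ and $gs$ is a longer neighbor of $g$ in $\Lambda$, then $g\in U$ iff $gs\in U$. So every edge path from $U$ to $G-U$ meets $G_B$. Suppose $\xi\in L(U)\cap L(G-U)$, and let $\rho$ be the ray from $x_0$ to $\xi$. Given $R$, choose $g\in U$ and $g'\notin U$ such that $[x_0,gx_0]$ and $[x_0,g'x_0]$ pass within $1$ of $\rho(R)$. Join $gx_0$ to $g'x_0$ by following the first geodesic back to a point within $1$ of $\rho(R)$, crossing to the second, and following it out. This path is uniformly close to an edge path from $g$ to $g'$, which contains some $z_R\in G_B$. By $(\ast)$, $z_R\to\xi$ as $R\to\infty$. This proves i).

The initial letters of $z$ have types in $K\cup B$, and this gives ii). In particular $yz$ is reduced and begins with a letter of type $c$, which gives iii).
\end{proof}

An {\it itinerary} is a sequence $e_0,e_1,\ldots$ of edges of $\Gamma$ such that $e_k$ and $e_{k+1}$ have exactly one vertex in common, together with elements $y_k\in G_{\{r_k\}}$ of infinite order. Here $r_k$ is the vertex of $e_k$ that is not in $e_{k+1}$. An index $k$ is a {\it crossing} if
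$$e_k=\{c,d\},\qquad e_{k+1}=\{c,b\},\qquad e_{k+2}=\{a,b\},\qquad e_{k+3}=\{c,b\},$$
where, for some component $K$ of $\Gamma-\st(c)$, we have $a\in K$, $b\in N(K)$ and $d\in\lk(c)-N(K)$. Then $c$ is a pinch vertex and $(r_k,r_{k+1},r_{k+2})=(d,c,a)$. We call $B=N(K)$ the {\it separator} of the crossing.

\begin{lemma}\label{reduced}
For any itinerary, any $j\leq k$ and any positive integers $n_j,\ldots,n_{k-1}$, the concatenation of reduced words for $y_j^{n_j},\ldots,y_{k-1}^{n_{k-1}}$ is reduced, and none of its terminal letters has type in $e_k$.
\end{lemma}

\begin{proof}
We induct on $k$, beginning with the empty word. Since $r_k\in e_k$, the word remains reduced when $y_k^{n_k}$ is appended. A terminal letter of the new word either has type $r_k$, or is a terminal letter of the old word with type adjacent to $r_k$. The common vertex of $e_k$ and $e_{k+1}$ is not such a type, by induction. Neither is the other vertex of $e_{k+1}$, since it is not in $\st(r_k)$.
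\end{proof}

\begin{proposition}\label{oscillate}
Suppose there is an itinerary, and there are points $\zeta^0_k,\zeta^1_k\in\partial X$ for $k\geq0$, such that $\zeta^0_0\ne\zeta^1_0$ and, for each $i\in\{0,1\}$:

i) for every $k$, $y_k^n\zeta^i_{k+1}\to\zeta^i_k$ as $n\to\infty$, and

ii) there are infinitely many crossings $k$ such that $y_k^nL(G_B)\to\zeta^i_k$ as $n\to\infty$, where $B$ is the separator of the crossing.

\noindent Then $\partial X$ has uncountably many path components.
\end{proposition}

\begin{proof}
Choose open neighborhoods $O_i$ of $\zeta^i_0$ in $\partial X$ with disjoint closures. Choose crossings $k_1,k_2,\ldots$ with $k_{j+1}\geq k_j+3$, such that $k_j$ satisfies ii) for $i\equiv j$ (mod $2$). Let $K_j$ and $B_j$ be the component and the separator for $k_j$.

We choose positive integers $n_k$ inductively, setting $g_0=1$ and $g_{k+1}=g_ky_k^{n_k}$. Suppose $g_k\zeta_k^i\in O_i$ for both $i$. Call a value of $n_k$ {\it admissible} if $g_{k+1}\zeta^i_{k+1}\in O_i$ for both $i$ and, in case $k=k_j$,
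$$D_j= g_{k_j+1}L(G_{B_j})\subset O_i\quad\hbox{ for } i\equiv j \hbox{ (mod 2)}.$$
By i) and ii), all large values are admissible. Fix a sequence of admissible values and let $U_j=g_{k_j+2}U(K_j)$. Since $y_{k_j+1}$ commutes with $G_{B_j}$, it fixes $L(G_{B_j})$. So lemma \ref{gate} gives
$$L(U_j)\cap L(G-U_j)\subset D_j.$$

Next we show that $U_{j+1}\subset U_j$. Let $w$ be the reduced word for $g_{k_j+2}^{-1}g_{k_{j+1}+2}$ given by lemma \ref{reduced}. It begins with a letter whose type is in $K_j$. It ends with letters of type $d$ followed by letters of type $c$, where $c$ and $d$ belong to the crossing $k_{j+1}$. No vertex is adjacent to both $c$ and $d$, so every terminal letter of $w$ has type $c$ or $d$. By lemma \ref{gate} ii), $wU(K_{j+1})\subset U(K_j)$, as required.

Hence $E=\bigcap_jL(U_j)$ is non-empty. A point of $E\cap L(G-U_j)$ would belong to both $D_j$ and $D_{j+1}$. So $E$ is disjoint from $L(G-U_j)$ for every $j$.

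Suppose $f:[0,1]\to\partial X$ is a path with $f(0)\notin E$ and $f(1)\in E$. Let $t_j$ be the first time $f$ is in $L(U_j)$. The $t_j$ are non-decreasing, and so they converge to some $t$. For large $j$ we have $t_j>0$, so $f(t_j)$ is a limit of points of $L(G-U_j)$ and hence lies in $D_j$. Then $f(t)$ is in the closures of both $O_0$ and $O_1$, which is impossible. Therefore $E$ is a union of path components.

Finally, let $n_k$ be either of the two smallest admissible values when $k$ has the form $k_j+1$, and the smallest admissible value otherwise. This gives uncountably many sequences. If two of them first differ at $k_j+1$, then their sets $U_j$ and $U_j'$ are disjoint by lemma \ref{gate} iii). Then $E'\subset L(G-U_j)$, and so their sets $E$ and $E'$ are disjoint.
\end{proof}

\section{Proof of Main Theorem}

We need the following case of a theorem of R. P. Dilworth \cite{Dilworth}, which holds for infinite as well as finite sets.

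\begin{theorem}\label{dilworth}
(Dilworth) A partially ordered set with no three pairwise incomparable elements can be partitioned into two chains.
\end{theorem}

\begin{theorem}\label{main}
Suppose $\Gamma$ is a finite connected graph with at least two vertices and no triangles, $(W,S)$ is a Coxeter system over $\Gamma$, and $W$ acts geometrically on a CAT(0) space $X$. If two (possibly equal) pinch vertices are joined by an edge path of odd length, then $\partial X$ has uncountably many path components. Otherwise $\partial X$ is path connected.
\end{theorem}

Edge paths here may repeat vertices. So $\partial X$ is path connected iff either $\Gamma$ has no pinch vertex, or $\Gamma$ is bipartite and all pinch vertices are on one side.

\begin{proof}
First suppose $c=w_0,w_1,\ldots,w_l=c'$ is an edge path of odd length between pinch vertices. Consider ordered pairs $(p,q)$ of adjacent vertices, and moves that change exactly one coordinate. After repetitions are omitted, the sequence
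$$(w_0,w_1),\ (w_2,w_1),\ (w_2,w_3),\ \ldots,\ (w_{l-1},w_l)$$
consists of moves. So any pair with first coordinate $c$ is connected by moves to any pair with second coordinate $c'$. Hence there is a periodic sequence of moves, with pairs $(p_k,q_k)$, whose period contains a crossing $(c,d),(c,b),(a,b),(c,b)$ for $c$ and a crossing $(d',c'),(b',c'),(b',a'),(b',c')$ for $c'$. Let
$$e_k=\{p_k,q_k\},\qquad y_k=x_{r_k},\qquad \zeta^0_k=q_k^\infty,\qquad \zeta^1_k=p_k^\infty.$$
If a set $B$ of vertices is disjoint from $\st(r)$, then every geodesic of $\Lambda$ from $1$ to an element of $x_r^nW_B$ passes through $x_r^n$. By lemma \ref{shadow}, $x_r^nL(W_B)\to r^\infty$. Apply this with $r=r_k$ and $B=e_{k+1}-e_k$. Since $y_k$ fixes $v^\infty$ for the common vertex $v$ of $e_k$ and $e_{k+1}$, we obtain condition i) of proposition \ref{oscillate}. The separator of the crossing for $c$ is a subset of $\lk(c)-\{d\}$, and so is disjoint from $\st(d)$. This gives condition ii) for $i=0$. The crossing for $c'$ gives it for $i=1$. So $\partial X$ has uncountably many path components.

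Now suppose no edge path of odd length joins pinch vertices. We show $\partial X=\mathcal C$.

We may assume distinct vertices have distinct links. Indeed, suppose $v\neq v'$ and $\lk(v)=\lk(v')$. Replacing $S_v$ by $S_v\cup S_{v'}$ makes $(W,S)$ a Coxeter system over the connected graph $\Gamma'=\Gamma-\{v'\}$. It suffices to see that a pinch vertex $c$ of $\Gamma'$ is a pinch vertex of $\Gamma$. Let $K'$ be a component of $\Gamma'-\st(c)$ containing no neighbor of some $d\in\lk(c)$, and let $K$ be the component of $\Gamma-\st(c)$ containing $K'$. The retraction $\Gamma\to\Gamma'$ sending $v'$ to $v$ preserves adjacency and non-adjacency. The image of $K$ is connected, misses $\lk(c)$ and contains $K'$, so it equals $K'$. Hence $K$ contains no neighbor of $d$.

Let $\xi\in\partial X$, and let $\omega$ be an infinite reduced word whose initial segments $\omega(m)$ converge to $\xi$. As $\mathcal C$ is $W$-invariant, we are free to delete an initial segment of $\omega$ and translate $\xi$ accordingly.

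\medskip

\noindent {\bf Case 1.} The word $\omega$ is not spread.

\noindent We may assume all letters have types in $\st(v)$. The letters of type $v$ form a chain, as do the letters with types in $\lk(v)$. No letter of one chain is comparable with a letter of the other. One of the two chains is an infinite word $\omega'$, and the initial segments of $\omega'$ are ideals of $\omega$. By lemma \ref{interpolate}, $\xi$ is joined by a path to a limit point $\eta$ of $\omega'$. There is a vertex $w$ adjacent to the types of all letters of $\omega'$. Apply lemma \ref{interpolate} again, to the word obtained by alternating the letters of $\omega'$ with those of $x_wx_w\cdots$. It joins $\eta$ to $w^\infty\in\mathcal C$.

\medskip

For the other cases, consider the incomparability graph of $\omega$. A letter outside a component is comparable with every letter of that component, and it cannot lie between two incomparable letters. So it is above the whole component or below it. Hence the components are consecutive subwords of $\omega$, each lying entirely below the next.

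\medskip

\noindent {\bf Case 2.} The word $\omega$ is spread and there are infinitely many components.

\noindent Let $v$ and $w$ be adjacent vertices. Suppose $\omega(k)$ is a union of components. For all large $m$, the letters of $\omega(m)-\omega(k)$ include a letter $s$ with type outside $\st(v)$ and a letter $t$ with type outside $\st(w)$. After cancellation, an element of $\omega(m)\langle x_v,x_w\rangle$ has a reduced word $yz$. Here $y$ is an ideal of $\omega(m)$ containing all of its letters of types other than $v$ and $w$, and the letters of $z$ have type $v$ or $w$. Then $y$ contains $s$ and $t$, and hence contains $\omega(k)$. Each letter of $z$ is above $s$ or $t$. So the letters of $\omega(k)$ are below all other letters of $yz$, and every geodesic from $1$ to $yz$ passes through $\omega(k)$.

Since $k$ can be taken arbitrarily large, lemma \ref{shadow} shows that the sets $\omega(m)C$ converge to $\xi$. These sets are path connected and each meets the next, so $\xi\in\mathcal C$.

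\medskip

\noindent {\bf Case 3.} The word $\omega$ is spread and there are finitely many components.

\noindent After deleting all but the last component, $\omega$ is linked. As $\Gamma$ has no triangles, theorem \ref{dilworth} partitions the letters into two chains $P$ and $Q$. Any letter of $P$ is joined to any letter of $Q$ by a path of odd length in the incomparability graph. The types along this path form an edge path of odd length in $\Gamma$. Hence one of the chains, say $P$, has no letter whose type is a pinch vertex. By lemma \ref{converge} and proposition \ref{reach}, the $P$-staircase converges to a point $\eta\in\mathcal C$. By lemma \ref{interpolate}, $\xi$ is joined to $\eta$ by a path.
\end{proof}

\section{Consequences of the Main Theorem}

Since a Coxeter group over $\Gamma$ acts geometrically on $X_\Gamma$, we have:

\begin{corollary}\label{artin}
Suppose $\Gamma$ is a finite connected graph with at least two vertices and no triangles. The standard boundary of $A_\Gamma$ is path connected iff either $\Gamma$ has no pinch vertex, or $\Gamma$ is bipartite with all pinch vertices on one side. Otherwise it has uncountably many path components.
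\end{corollary}

A disconnected graph gives a free product, whose boundary is disconnected. So this covers all 2-dimensional right-angled Artin groups. For the Croke--Kleiner group, $\Gamma$ is a path with four vertices. The two middle ones are adjacent pinch vertices, and we recover the result of \cite{CMT}. If $\Gamma$ is a cycle of length at least $5$, then $\Gamma-\st(c)$ is a path adjacent to both neighbors of $c$. There are no pinch vertices, so the standard boundary is path connected although $\Gamma$ is not a join.

When there are pinch vertices on just one side, the separating sets of proposition \ref{oscillate} exist but do not oscillate. A change of metric can make them do so. Let $\Gamma_0$ be the graph consisting of an octagon, with consecutive vertices $t_1,\ldots,t_8$, and one more vertex $c$ adjacent to $t_1$, $t_3$ and $t_5$. For $\pi/3\leq\alpha\leq\pi/2$, replace the square for the edge $\{t_6,t_7\}$ in the Salvetti complex by a unit rhombus, with angle $\alpha$ between the positive directions of $t_6$ and $t_7$. Let $X_\alpha$ be the universal cover.

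\begin{theorem}\label{noninv}
For each $\alpha\in[\pi/3,\pi/2]$, $X_\alpha$ is a CAT(0) space on which $A_{\Gamma_0}$ acts geometrically. The boundary of $X_{\pi/2}$ is path connected. For every $\alpha<\pi/2$, the boundary of $X_\alpha$ has uncountably many path components.
\end{theorem}

\begin{proof}
The graph $\Gamma_0$ is bipartite, with $t_1,t_3,t_5,t_7$ forming one side. The link of a vertex of $X_\alpha$ has vertices $v^{\pm}$ for $v\in\Gamma_0$, and four edges over each edge of $\Gamma_0$. It is bipartite and its edges have length at least $\pi/3$. So a circuit with more than four edges has length at least $2\pi$. Every path $v^+,w^{\pm},v^-$ has length $\pi$. The edge $\{t_6,t_7\}$ lies in no 4-cycle of $\Gamma_0$, so a circuit with four edges either consists of two such paths or has all edges of length $\pi/2$. The link condition holds, and $X_\alpha$ is CAT(0).

The complements of the stars of $t_1$, $t_3$ and $t_5$ are arcs of the octagon with five vertices. Each arc is adjacent to $c$ and to the other two neighbors of the vertex in question. The complement of the star of $t_7$ is connected, and is adjacent to $t_6$ and $t_8$. So none of these four vertices is a pinch vertex. By corollary \ref{artin}, $\partial X_{\pi/2}$ is path connected.

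Now suppose $\alpha<\pi/2$ and let $\beta=\pi/2-\alpha$. For a vertex $q$, consider the subcomplex of $X_\alpha$ spanned by $\langle\st(q)\rangle$. It is a union of flat strips glued along axes of $q$, and is isometric to $\mathbb R\times T$. Here $T$ is the Cayley tree of the free group $\langle\lk(q)\rangle$, with suitable edge lengths. The link of a vertex in this subcomplex is a union of arcs of length $\pi$ from $q^+$ to $q^-$. Any two of its points are joined within it by an embedded path of length at most $\pi$, and such a path is a geodesic in the whole link. So the subcomplex is convex, and $\partial X_\alpha$ contains its boundary, the suspension of $\partial T$.

For $p\in\lk(q)$, $\epsilon=\pm1$ and $\theta\in[0,\pi]$, let $[q,p^\epsilon;\theta]$ be the point of this suspension that is at angle $\theta$ from $q^\infty$ and lies over the end $p^\epsilon p^\epsilon\cdots$ of $T$. It belongs to the circle $C_{pq}$. The free group acts on the $\mathbb R$ factor by translations, so it preserves the coordinate $\theta$. Hence for distinct $p,p'\in\lk(q)$,
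\begin{equation}\label{slide}
p^{\epsilon n}\,[q,p';\theta]\to[q,p^\epsilon;\theta]\quad\hbox{ as }n\to\infty.
\end{equation}

Consider the periodic sequence of edges $e_k$ with period
$$\{c,t_5\},\ \{c,t_1\},\ \{t_2,t_1\},\ \{c,t_1\},\ \{c,t_5\},$$
$$\{t_6,t_5\},\ \{t_6,t_7\},\ \{t_8,t_7\},\ \{t_8,t_1\},\ \{c,t_1\}.$$
We make it an itinerary by setting $y_k=t_6^{-1}$ when $e_k=\{t_6,t_7\}$, and $y_k=r_k$ otherwise. Write $e_k=\{p,q\}$ with $q\in\{t_1,t_3,t_5,t_7\}$, and define two distinct points of $C_{pq}$ by
$$\mu_k=[p,q;\pi/2],\qquad \nu_k=[p,q;\alpha].$$
We can also measure angles in this circle from $q^\infty$. The angle between $p^\infty$ and $q^\infty$ is $\alpha$ for the edge $\{t_6,t_7\}$ and $\pi/2$ for all others. So
\begin{align*}
\mu_k&=[q,p;0], & \nu_k&=[q,p;\beta] & &\hbox{if } e_k\ne\{t_6,t_7\},\\
\mu_k&=[q,p^{-1};\beta], & \nu_k&=[q,p^{-1};0] & &\hbox{if } e_k=\{t_6,t_7\}.
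\end{align*}
Apply (\ref{slide}), measuring angles from the common vertex of $e_k$ and $e_{k+1}$. If $e_k\neq\{t_6,t_7\}$, we obtain
$$y_k^n\mu_{k+1}\to\mu_k\quad\hbox{ and }\quad y_k^n\nu_{k+1}\to\nu_k.$$
If $e_k=\{t_6,t_7\}$, the common vertex is $t_7$ and the two points are exchanged:
$$y_k^n\mu_{k+1}\to\nu_k\quad\hbox{ and }\quad y_k^n\nu_{k+1}\to\mu_k.$$
Let $(\zeta_k^0,\zeta_k^1)$ be $(\mu_k,\nu_k)$ if $\{t_6,t_7\}$ occurs an even number of times among $e_0,\ldots,e_{k-1}$, and $(\nu_k,\mu_k)$ otherwise. Then condition i) of proposition \ref{oscillate} holds.

Each index $k=10j$ is a crossing, with $K=\{t_2\}$, separator $\{t_1,t_3\}$ and $y_k=t_5$. The three tori for the edges at $c$ are square. So $L(\langle t_1,t_3\rangle)$ lies in the equator $\theta=\pi/2$ of the suspension for $c$, and
$$t_5^nL(\langle t_1,t_3\rangle)\to[c,t_5;\pi/2]=\mu_{10j}.$$
This point is $\zeta^0_{10j}$ for even $j$ and $\zeta^1_{10j}$ for odd $j$. So condition ii) holds as well, and proposition \ref{oscillate} completes the proof.
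\end{proof}

\begin{remark}
The group $A_{\Gamma_0}$ is commensurable with a Coxeter group over $\Gamma_0$. By theorem \ref{main}, every CAT(0) boundary of this Coxeter group is path connected. By theorem \ref{noninv}, it has a subgroup of finite index with a CAT(0) boundary that is not.
\end{remark}

Suspension moves the difference between the two boundaries into any dimension.

\begin{corollary}\label{homology}
For each $n\geq0$ there is a right-angled Artin group acting geometrically on CAT(0) spaces $Y$ and $Y'$ such that $\partial Y$ is $n$-connected, while the reduced singular homology group $\tilde H_n(\partial Y')$ is free abelian of uncountable rank.
\end{corollary}

\begin{proof}
The group $A_{\Gamma_0}\times\mathbb Z^n$ acts geometrically on $Y=X_{\pi/2}\times\mathbb R^n$ and on $Y'=X_{\pi/3}\times\mathbb R^n$. Their boundaries are the $n$-fold suspensions of $\partial X_{\pi/2}$ and $\partial X_{\pi/3}$. Suspension raises the degree of reduced singular homology by one, and the suspension of a path connected space is simply connected. The result follows from theorem \ref{noninv} and the Hurewicz theorem.
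\end{proof}

\begin{remark}
Lemma \ref{converge} depends on there being only two chains, and we do not know the classification for graphs with triangles. Our examples also leave open whether local connectivity of the boundary is an invariant of a general CAT(0) group.
\end{remark}

\end{document}
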